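# A short proof of the error exponents for Neyman-Pearson detection of an irregularly sampled Gaussian Markov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the detection of a stationary Gaussian Markov process from noisy samples taken at the instants of a renewal process. Hachem, Moulines and Roueff showed that the optimal Type II error probability decays exponentially, whichever of "noise only" and "signal plus noise" is the null hypothesis. They expressed both exponents through the invariant distribution of a Kalman filter. We give a short proof of these results, including the existence, uniqueness and moments of that distribution. It rests on one inequality: the covariance matrix of the observations is at least that of the noise. No contraction estimate for the filter is needed, and the controllability assumption can be dropped.

## I. Introduction

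Consider the stationary solution in $\mathbb R^q$ of the stochastic differential equation

$$
dX(t)=-AX(t)\,dt+B\,dW(t),\qquad t\ge0, \tag{1}
$$

where $W$ is a standard Brownian motion and $A$ is positive stable, that is, its eigenvalues have positive real parts. A detector receives the instants $T_1,\dots,T_N$ of a renewal process and measurements $Y_1,\dots,Y_N\in\mathbb R^d$. It must decide between the *noise hypothesis* $Y_n=V_n$ and the *signal plus noise hypothesis* $Y_n=CX(T_n)+V_n$. Here $C$ is a known matrix and $(V_n)$ is Gaussian white noise.

Either hypothesis may serve as the null hypothesis H0. For $\varepsilon\in(0,1)$, let $\beta_N(\varepsilon)$ be the smallest Type II error probability among tests with False Alarm probability at most $\varepsilon$. Its decay is governed by the following form of Stein's lemma [4], whose proof is recalled in the appendix.

**Theorem 1.** *Let the data have positive densities $f_{0,N}$ under H0 and $f_{1,N}$ under H1, with respect to a common measure. If $N^{-1}\log(f_{0,N}/f_{1,N})$ converges in probability under H0 to a real constant $\xi$, then $-N^{-1}\log\beta_N(\varepsilon)\to\xi$ for every $\varepsilon\in(0,1)$.*

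The *error exponent* $\xi$ was computed for regular sampling of a scalar signal in [2], and for noiseless renewal sampling of scalar signals in [3]. The general problem above was solved by Hachem, Moulines and Roueff [1]. Their proof has three stages. A Lyapunov function and a stopping time give exponential moment bounds for products of Kalman transition matrices. Perturbation estimates turn these bounds into a contraction property of the filter. A law of large numbers for Markov chains, proved through the Poisson equation, then gives the limit of the likelihood ratio.

Other work covers parts of the problem. The Kalman filter with random coefficients has been studied through random Lipschitz iterations [5], contraction in a Riemannian metric [6], and order-preserving random dynamical systems [7]. Villard and Bianchi [8, Th. 1] derive error exponents from the ergodic theorem, but assume that the conditional log-likelihoods converge in $L^1$.

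The proof below replaces the three stages of [1] by the inequality $\operatorname{Cov}(Y_{1:n})\ge 1_{nd}$ and the ordinary ergodic theorem. The inequality shows that the matrices which map the observations to the predicted state, to the normalized innovations, and to the estimate of the initial state are bounded uniformly in $n$. The first bound gives the moments of the filter. The other two show that the filter forgets its initial condition, and no rate of forgetting is required.

Several ingredients are borrowed.

- The innovations form of the likelihood is due to Schweppe [9] and is used in [1], [2].
- Conditioning on the initial state (Lemma 3) is the partitioning device of Lainiotis [10]. See also [11] for filter stability.
- Lemma 2 adapts to random coefficients the classical control argument that a square summable output forces a detectable state to vanish. For constant coefficients, filter stability without stabilizability is treated in [12, App. A] and [13]. The latter starts from a uniform cost bound similar to (11).
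- Backward iteration is standard [14] and also appears in [1].
- The averaging step (Lemma 4) is that of the Shannon-McMillan theorem, as in [8].

What this paper adds is the short route through these ingredients that the covariance inequality makes possible.

Section II sets the notation and states the results. Section III proves them. Section IV discusses particular cases and the scope of the argument.

## II. The Error Exponents

We write $1_k$ for the $k\times k$ identity matrix, $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Symmetric matrices are compared in the positive semidefinite order, and $Y_{1:n}$ is the column vector obtained by stacking $Y_1,\dots,Y_n$.

**Assumption 1.**

1. The matrix $A$ is positive stable and $X$ is the stationary solution of (1).
2. $T_n=I_1+\dots+I_n$, where the holding times $I_k\ge0$ are i.i.d. with a law $\tau$ such that $\tau(\{0\})<1$.
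3. The $V_n$ are i.i.d. with law $\mathcal N(0,1_d)$.
4. The processes $X$, $(T_n)$ and $(V_n)$ are independent.

Set

$$
Q(t)=\int_0^t e^{-uA}BB^{\mathsf T}e^{-uA^{\mathsf T}}du,\qquad Q_\infty=Q(\infty),\qquad \Phi_{n,k}=e^{-(T_n-T_k)A}\quad(k\le n).
$$

Given the holding times, the samples $X_n=X(T_n)$ and the observations under the signal plus noise hypothesis satisfy

$$
X_{n+1}=\Phi_{n+1,n}X_n+U_{n+1},\qquad Y_n=CX_n+V_n. \tag{2}
$$

Here $X_1\sim\mathcal N(0,Q_\infty)$, $U_n\sim\mathcal N(0,Q(I_n))$, and $X_1$, the $U_n$ and the $V_n$ are all independent.

For a matrix $p\ge0$, put $\Delta(p)=CpC^{\mathsf T}+1_d$ and $G(p)=pC^{\mathsf T}\Delta(p)^{-1}$. One step of the Kalman filter, with holding time $t$ and observation $y$, is the continuous map

$$
F_{(t,y)}(x,p)=\Big(e^{-tA}\big[x+G(p)(y-Cx)\big],\ \ e^{-tA}\big[p-G(p)Cp\big]e^{-tA^{\mathsf T}}+Q(t)\Big). \tag{3}
$$

Since $0\le p-G(p)Cp\le p$ and $e^{-tA}Q_\infty e^{-tA^{\mathsf T}}+Q(t)=Q_\infty$, this map preserves the closed set

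$$
\mathcal S=\mathbb R^q\times[0,Q_\infty],\qquad\text{where } [0,Q_\infty]=\{p:0\le p\le Q_\infty\}.
$$

For $w=(x,p)\in\mathcal S$ we write $|w|=|x|+\|p\|$. The filter started at $w$ is the sequence $Z_n^w=(\widehat X_n^w,P_n^w)$ defined by

$$
Z_1^w=w,\qquad Z_{n+1}^w=F_{\eta_n}(Z_n^w),\qquad \eta_n=(I_{n+1},Y_n).
$$

This definition makes sense for any input sequence $(Y_n)$. The matrix $P_n^w$ depends only on $p$ and $I_2,\dots,I_n$. For fixed $p$ and fixed holding times, $\widehat X_n^w$ is linear in $(x,Y_{1:n-1})$. We omit the superscript when $w=(0,Q_\infty)$, and use the superscript $0$ when $w=(0,0)$.

Fix the holding times, and let $\mathbb P_w$ be the law of model (2) when $X_1\sim\mathcal N(x,p)$. Let $\mathbb E_w$ and $\operatorname{Cov}_w$ be the corresponding expectation and covariance. The plain symbol $\mathbb E$ also averages over the holding times. The only result on filtering that we use is Kalman's theorem [15, Chaps. 3 and 5], which allows singular $p$ and $Q(t)$:

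> **(K)** Under $\mathbb P_w$, the conditional law of $X_n$ given $Y_{1:n-1}$ is $\mathcal N(\widehat X_n^w,P_n^w)$. Consequently the normalized innovations $\mathcal E_n^w=\Delta(P_n^w)^{-1/2}(Y_n-C\widehat X_n^w)$ are i.i.d. with law $\mathcal N(0,1_d)$.

The sampling instants have the same law under both hypotheses. By (K), the normalized log-likelihood ratio of noise against signal plus noise is therefore

$$
\mathcal L_N=\frac1N\sum_{n=1}^N\ell(Z_n,Y_n), \tag{4}
$$

where

$$
\ell(x,p,y)=\tfrac12\Big[\log\det\Delta(p)+(y-Cx)^{\mathsf T}\Delta(p)^{-1}(y-Cx)-|y|^2\Big].
$$

Under the noise hypothesis the $\eta_n$ are i.i.d., so $(Z_n^w)$ is a Markov chain on $\mathcal S$. Call its kernel $\Pi$. Under either hypothesis $(P_n^w)$ is a Markov chain on $[0,Q_\infty]$. Call its kernel $\tilde\Pi$.

The next four statements are the main results of [1], with the same numbering. They hold under Assumption 1 alone, whereas [1] also assumes that $(A,B)$ is controllable.

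**Proposition 1.** *The kernel $\tilde\Pi$ has exactly one invariant probability $\mu$.*

**Proposition 2.** *The kernel $\Pi$ has exactly one invariant probability $\nu$. Its second marginal is $\mu$, and $\int|w|^r\,d\nu(w)<\infty$ for every $r>0$.*

**Theorem 2.** *Let H0 be the noise hypothesis. For every $\varepsilon\in(0,1)$, $-N^{-1}\log\beta_N(\varepsilon)$ converges to*

$$
\xi_{\text{H0:Noise}}=\frac12\int\Big\{\log\det\Delta(p)+\operatorname{tr}\big[C(xx^{\mathsf T}-p)C^{\mathsf T}\Delta(p)^{-1}\big]\Big\}\,d\nu(x,p). \tag{5}
$$

*This exponent is finite, and it is positive if $CQ_\infty C^{\mathsf T}\ne0$.*

**Theorem 3.** *Let H0 be the signal plus noise hypothesis. For every $\varepsilon\in(0,1)$, $-N^{-1}\log\beta_N(\varepsilon)$ converges to*

$$
\xi_{\text{H0:Signal}}=\frac12\Big(\operatorname{tr}(CQ_\infty C^{\mathsf T})-\int\log\det\Delta(p)\,d\mu(p)\Big). \tag{6}
$$

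*This exponent is finite, and it is positive if $CQ_\infty C^{\mathsf T}\ne0$.*

If $CQ_\infty C^{\mathsf T}=0$, the two hypotheses coincide and both exponents vanish. For a controllable pair we have $Q_\infty>0$, so the condition for positivity reduces to $C\ne0$, which is implicit in [1]. We have also restored the minus sign before $N^{-1}\log\beta_N(\varepsilon)$, which is missing from the two theorems as printed there.

## III. Proofs

The letter $K$ denotes finite constants that depend only on $A,B,C,\tau$ and may change from line to line. For a random matrix $M$, we write $\|M\|_2=(\mathbb E\|M\|^2)^{1/2}$.

By the Jordan form, $\|e^{-tA}\|\le Ke^{-at}$ for some $a>0$ and all $t\geq0$. Hence

$$
\|\Phi_{n,k}\|_2\le K\rho^{\,n-k},\qquad\text{where }\rho=\big(\mathbb E\,e^{-2aI_1}\big)^{1/2}<1. \tag{7}
$$

Let $L_n$ be the $nd\times q$ matrix obtained by stacking $C\Phi_{1,1},\dots,C\Phi_{n,1}$. Then

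$$
\mathbb E_w[Y_{1:n}]=L_nx,\qquad \|L_n\|_2^2\le\sum_{k\ge1}\|C\Phi_{k,1}\|_2^2\le K. \tag{8}
$$

In model (2) the noise is independent of the signal, so $\operatorname{Cov}_w(Y_{1:n})\ge1_{nd}$. Thus every matrix $M$ with $nd$ columns, which may depend on the holding times, satisfies

$$
MM^{\mathsf T}\le\operatorname{Cov}_w(MY_{1:n}). \tag{9}
$$

Each of the next three lemmas applies (9) once.

**Lemma 1.** *Under the noise hypothesis, $\sup_n\mathbb E|Z_n|^r<\infty$ for every $r>0$.*

*Proof.* Fix the holding times and write $\widehat X_n=HY_{1:n-1}$. By (9) and (K), with $w=(0,Q_\infty)$,

$$
HH^{\mathsf T}\le\operatorname{Cov}_w(\widehat X_n)\le\operatorname{Cov}_w(X_n)=Q_\infty .
$$

Under the noise hypothesis, $\widehat X_n=HV_{1:n-1}$ is thus conditionally a centered Gaussian vector with covariance at most $Q_\infty$. Moreover $0\le P_n\le Q_\infty$. ∎

Now consider the filter started with zero covariance. By (3),

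$$
Z_n^{(x,0)}=(\widehat X_n^0+\Theta_nx,\ P_n^0), \tag{10}
$$

where $\Theta_1=1_q$ and $\Theta_{n+1}=\Phi_{n+1,n}\big(1_q-G(P_n^0)C\big)\Theta_n$. The matrix $\Theta_n$ depends only on $I_2,\dots,I_n$.

**Lemma 2.** *The sequence $\theta_n=\|\Theta_n\|_2$ tends to $0$.*

*Proof.* Fix $x\in\mathbb R^q$ and the holding times, and take $w=(x,0)$. The vector $\mathcal E^w_{1:n}$ is an affine function of $Y_{1:n}$. Under $\mathbb P_w$ it is centered with identity covariance, by (K). By (8) and (9), it therefore has the form $M(Y_{1:n}-L_nx)$ with $\|M\|\le1$.

Evaluate this affine function at $Y_{1:n}=0$, where $\widehat X_k^w=\Theta_kx$. We get

$$
\sum_{k=1}^n\big|\Delta(P_k^0)^{-1/2}C\Theta_kx\big|^2=|ML_nx|^2\le|L_nx|^2. \tag{11}
$$

Since $\Delta(P_k^0)\le\Delta(Q_\infty)$, taking expectations and using (8) gives $\sum_{k\ge1}\mathbb E|C\Theta_kx|^2<\infty$. Letting $x$ run over a basis, we obtain $\|C\Theta_k\|_2\to0$.

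Next, unroll the recursion that defines $\Theta_n$:

$$
\Theta_n=\Phi_{n,1}-\sum_{k=1}^{n-1}\Phi_{n,k}\,G(P_k^0)\,C\Theta_k .
$$

The function $G$ is bounded on the compact set $[0,Q_\infty]$, and $\Phi_{n,k}$ is independent of $\Theta_k$. The triangle inequality and (7) yield

$$
\theta_n\le K\rho^{\,n-1}+K\sum_{k=1}^{n-1}\rho^{\,n-k}\|C\Theta_k\|_2 .
$$

The convolution of a summable sequence with a sequence tending to $0$ tends to $0$. ∎

**Lemma 3.** *Under the noise hypothesis, for all $w=(x,p)\in\mathcal S$ and $n\ge1$,*

$$
\mathbb E|Z_n^w-Z_n|\le K(1+|x|)\,\theta_n .
$$

*Proof.* Fix the holding times, abbreviate $Y=Y_{1:n-1}$, and work first under $\mathbb P_w$. Conditionally on $X_1$, the model has law $\mathbb P_{(X_1,0)}$. By (K) and (10), the law of $X_n$ given $(X_1,Y)$ is $\mathcal N(\widehat X_n^0+\Theta_nX_1,P_n^0)$. Averaging over $X_1$ given $Y$, we find

$$
\widehat X_n^w-\widehat X_n^0=\Theta_n\,\mathbb E_w[X_1\mid Y],\qquad
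P_n^w-P_n^0=\Theta_n\operatorname{Cov}_w(X_1\mid Y)\,\Theta_n^{\mathsf T}. \tag{12}
$$

Since $(X_1,Y)$ is Gaussian, $\mathbb E_w[X_1\mid Y]=x+J(Y-L_{n-1}x)$ for a matrix $J$ that depends on $p$ and the holding times. The law of total variance gives

$$
\operatorname{Cov}_w(JY)+\operatorname{Cov}_w(X_1\mid Y)=p\le Q_\infty .
$$

Hence $\operatorname{Cov}_w(X_1\mid Y)\le Q_\infty$ and, by (9), $JJ^{\mathsf T}\le Q_\infty$.

The first identity in (12) equates two affine functions of $Y$, and $Y$ has a positive density under $\mathbb P_w$. It therefore holds for every value of $Y$. Substituting $Y=V_{1:n-1}$, we obtain under the noise hypothesis

$$
|Z_n^w-Z_n^0|\le\|\Theta_n\|\Big(|x|+|JV_{1:n-1}|+K\|L_{n-1}\|\,|x|\Big)+K\|\Theta_n\|^2 .
$$

We have $\mathbb E|JV_{1:n-1}|^2=\mathbb E\operatorname{tr}(JJ^{\mathsf T})\le\operatorname{tr}Q_\infty$, and $(\theta_n)$ is bounded. The Cauchy-Schwarz inequality and (8) then give $\mathbb E|Z_n^w-Z_n^0|\le K(1+|x|)\theta_n$. Apply this bound to $w$ and to $(0,Q_\infty)$, and add. ∎

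### Proof of Propositions 1 and 2

Assume the noise hypothesis, and extend $\eta_n=(I_{n+1},V_n)$ to an i.i.d. sequence indexed by $\mathbb Z$. Let

$$
Z_{n,m}=F_{\eta_{n-1}}\circ\dots\circ F_{\eta_{n-m}}(0,Q_\infty).
$$

This variable has the law of $Z_{m+1}$, and $Z_{n,n-1}=Z_n$. For $m'>m$, the variable $Z_{n,m'}$ is obtained by applying the same $m$ maps to the point $Z_{n-m,m'-m}$. That point is independent of the maps, and its first moment is bounded by Lemma 1. Lemma 3 thus gives

$$
\mathbb E|Z_{n,m'}-Z_{n,m}|\le K\theta_{m+1}.
$$

By Lemma 2, $Z_{n,m}$ converges in $L^1$ as $m\to\infty$. Its limit $Z_n^*=(\widehat X_n^*,P_n^*)\in\mathcal S$ is a fixed measurable function of $(\eta_{n-1},\eta_{n-2},\dots)$, and

$$
\mathbb E|Z_n-Z_n^*|\le K\theta_n\longrightarrow0. \tag{13}
$$

Let $\nu$ be the common law of the $Z_n^*$, and let $\mu$ be its second marginal. By Lemma 1 and Fatou's lemma, $\nu$ has moments of all orders. Letting $m\to\infty$ in $Z_{n+1,m+1}=F_{\eta_n}(Z_{n,m})$ gives $Z_{n+1}^*=F_{\eta_n}(Z_n^*)$ almost surely. Since $\eta_n$ is independent of $Z_n^*$, the law $\nu$ is invariant for $\Pi$, and $\mu$ is invariant for $\tilde\Pi$.

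By Lemma 3 and (13), $Z_n^w$ converges in law to $\nu$ for every $w\in\mathcal S$. If $\nu'$ is invariant for $\Pi$ and $f$ is bounded and continuous, dominated convergence gives

$$
\int f\,d\nu'=\int\mathbb E f(Z_n^w)\,d\nu'(w)\longrightarrow\int f\,d\nu .
$$

So $\nu'=\nu$. The same argument applied to $P_n^{(0,p)}$ proves the uniqueness of $\mu$. ∎

Both theorems use the following law of large numbers.

**Lemma 4.** *Let $g$ be a continuous real function on $\mathcal S\times\mathbb R^d$ with at most quadratic growth. Under the noise hypothesis,*

$$
\frac1N\sum_{n=1}^Ng(Z_n,V_n)\longrightarrow\mathbb E\,g(Z_1^*,V_1)\qquad\text{in }L^1 .
$$

*Proof.* The sequences $(Z_n,V_n)$ and $(Z_n^*,V_n)$ are bounded in $L^4$, and their difference tends to $0$ in probability by (13). As $g$ is uniformly continuous on compact sets, $g(Z_n,V_n)-g(Z_n^*,V_n)$ tends to $0$ in probability. This difference is bounded in $L^2$, so it also tends to $0$ in $L^1$. We may therefore replace $Z_n$ by $Z_n^*$ in the average.

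Now $g(Z_n^*,V_n)$ is a fixed integrable function of the i.i.d. sequence $(\eta_k)$ shifted by $n$. By the ergodic theorem [16], the averages of such a sequence converge in $L^1$ to its expectation. ∎

### Proof of Theorem 2

Apply Lemma 4 to $g=\ell$. Under the noise hypothesis, $\mathcal L_N$ converges in probability to the finite constant $\mathbb E\,\ell(Z_1^*,V_1)$. Since $V_1$ is independent of $Z_1^*$, this constant equals

$$
\frac12\int\Big\{\log\det\Delta(p)+x^{\mathsf T}C^{\mathsf T}\Delta(p)^{-1}Cx+\operatorname{tr}\Delta(p)^{-1}-d\Big\}\,d\nu(x,p).
$$

This is (5), because $\Delta(p)^{-1}-1_d=-CpC^{\mathsf T}\Delta(p)^{-1}$. Theorem 1 now gives the exponent.

For positivity, let $\lambda_1,\dots,\lambda_d\ge0$ be the eigenvalues of $CpC^{\mathsf T}$. The integrand is at least

$$
\sum_{i=1}^d\Big[\log(1+\lambda_i)-\frac{\lambda_i}{1+\lambda_i}\Big],
$$

which is nonnegative and vanishes only if $CpC^{\mathsf T}=0$. Suppose that $CQ_\infty C^{\mathsf T}\ne0$. The analytic function $u\mapsto Ce^{-uA}B$ is then not identically zero, so $CQ(t)C^{\mathsf T}\ne0$ for every $t>0$. By (3), $P_2^*\ge Q(I_2)$. Hence $\mu\{p:CpC^{\mathsf T}\ne0\}\ge\tau((0,\infty))>0$, and $\xi_{\text{H0:Noise}}>0$. ∎

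### Proof of Theorem 3

Assume the signal plus noise hypothesis. By Theorem 1, we must find the limit in probability of

$$
-2\mathcal L_N=\frac1N\sum_{n=1}^N|Y_n|^2-\frac1N\sum_{n=1}^N|\mathcal E_n|^2-\frac1N\sum_{n=1}^N\log\det\Delta(P_n).
$$

The second average tends to $d$, by (K) and the law of large numbers. The third depends only on the holding times, so Lemma 4 applies to it and gives the limit $\int\log\det\Delta(p)\,d\mu(p)$.

It remains to treat the first average. Given the holding times, $Y_{1:N}$ is a centered Gaussian vector. Its covariance $\Sigma$ has diagonal blocks $\Delta(Q_\infty)$ and blocks $C\Phi_{n,k}Q_\infty C^{\mathsf T}$ for $n>k$. The conditional mean of $|Y_{1:N}|^2$ is the constant $N\operatorname{tr}\Delta(Q_\infty)$, and its conditional variance is $2\operatorname{tr}\Sigma^2$. By (7),

$$
\operatorname{Var}\big(|Y_{1:N}|^2\big)=2\,\mathbb E\operatorname{tr}\Sigma^2\le K\sum_{n,k=1}^N\rho^{\,2|n-k|}\le KN .
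$$

So the first average tends to $d+\operatorname{tr}(CQ_\infty C^{\mathsf T})$ by Chebyshev's inequality. Combining the three limits gives (6).

Finally, if $CQ_\infty C^{\mathsf T}\ne0$, then for every $p\in[0,Q_\infty]$,

$$
0\le\log\det\Delta(p)\le\log\det\Delta(Q_\infty)<\operatorname{tr}(CQ_\infty C^{\mathsf T}).
$$

Hence $\xi_{\text{H0:Signal}}>0$. ∎

## IV. Particular Cases, Discussion

### Regular sampling

If $\tau$ is a point mass, the matrices $P_n$ are deterministic. By (13), $\mu$ is then a point mass too. It sits at the unique fixed point in $[0,Q_\infty]$ of the Riccati map, which is the second component of (3). This recovers the steady-state covariance that appears in the formulas of [1] and [2].

### Degenerate models

The proof never inverts $Q(t)$ or $P_n$, which is why controllability plays no role. For the same reason, holding times equal to zero need no separate treatment. The proof of [1, Lemma 2] chooses $\epsilon$ so that $(\Theta^*)^{2r}\tau([0,\epsilon))<1$, where $\Theta^*$ bounds the norms of the transition matrices. As written, this requires $(\Theta^*)^{2r}\tau(\{0\})<1$. The argument above covers every $\tau$ with $\tau(\{0\})<1$.

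### Rates

The method of [1] also aims at geometric forgetting and almost sure convergence of $\mathcal L_N$. Neither is part of the statements in Section II, and neither is proved here. Theorem 1 asks only for convergence in probability, and for that the qualitative conclusion of Lemma 2 is enough.

## Appendix: Proof of Theorem 1

Write $\Lambda_N=N^{-1}\log(f_{0,N}/f_{1,N})$. Fix $\delta>0$ and let $D_N=\{|\Lambda_N-\xi|\le\delta\}$, so that $\mathbb P_{\mathrm{H0}}(D_N)\to1$. For large $N$, the test that accepts H0 on $D_N$ has level at most $\varepsilon$. Its Type II error probability is

$$
\mathbb E_{\mathrm{H0}}\big[e^{-N\Lambda_N}\mathbf 1_{D_N}\big]\le e^{-N(\xi-\delta)}.
$$

Conversely, let a test accept H0 with probability $\phi$, a function of the data with $\mathbb E_{\mathrm{H0}}[\phi]\ge1-\varepsilon$. Its Type II error probability is

$$
\mathbb E_{\mathrm{H0}}\big[e^{-N\Lambda_N}\phi\big]\ge e^{-N(\xi+\delta)}\big(1-\varepsilon-\mathbb P_{\mathrm{H0}}(D_N^c)\big).
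$$

Let $N\to\infty$ and then $\delta\to0$. ∎
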